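\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vojta}{Vojta's inequality}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sQ}{{}^*\mathbb{Q}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Peyre's constant for cubic surfaces with an $\mathbf{A}_2$ singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We count rational points on the general cubic surface $x_0x_1x_3=C(x_0,x_1,x_2)$ over $\QQ$. These nonsplit surfaces have two moduli and contain no line or conic over $\QQ$. Using Vojta's inequality, we prove the Manin--Peyre formula for explicit sets that make up an arbitrarily large proportion of the predicted points. This gives the lower bound in Manin's conjecture with exactly Peyre's constant. The main tool is an essentially optimal bound for the pair correlation of roots of polynomial congruences.
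\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Around 1990, Manin and his collaborators \cite{FMT} predicted the growth of the number of rational points of bounded height on Fano varieties, and Peyre \cite{Pey95} later predicted the leading constant. Since the work of Salberger \cite{Sal}, most proofs for del Pezzo surfaces have started from a parameterization of the points by a torsor. For nonsplit surfaces, suitable coordinates come from the Cox rings over nonclosed fields of Derenthal and Pieropan \cite{DP}. The harder task is to count in these coordinates.

In this article, we count points on a two-dimensional family of nonsplit cubic surfaces. Section~\ref{sec:surfaces} derives an upper bound from Vojta's inequality, and Section~\ref{sec:roots} applies it to roots of congruences. In Section~\ref{sec:count}, we turn this upper bound into an asymptotic formula, whose leading constant is computed in Section~\ref{sec:constant}.

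\subsection{Motivation}

Manin's conjecture is not known for any smooth cubic surface over a number field. Among cubic surfaces with rational double points, it is known for the toric ones \cite{BT} and for single split surfaces of types $\mathbf{E}_6$ \cite{BBD}, $\mathbf{D}_5$ \cite{BD}, $\mathbf{A}_5+\mathbf{A}_1$ \cite{BaD}, $2\mathbf{A}_2+\mathbf{A}_1$ \cite{LB12}, $\mathbf{D}_4$ \cite{LB14} and $4\mathbf{A}_1$ \cite{Zhao}. None of these types has moduli. With milder singularities or none, lower bounds of the right order can be obtained from conic bundles \cite{FLS}, but they do not reach the predicted constant. We know of no published lower bound with Peyre's constant for a cubic surface that has a single $\mathbf{A}_2$ singularity.

\subsection{Vojta's inequality}

Both of our theorems depend on the following statement, conjectured by Vojta \cite{Voj87}.

\begin{vojta}
Let $M$ be a smooth projective variety over $\QQ$, with a simple normal crossings divisor $D$ and an ample divisor $A$. Let $\Sigma$ be a finite set of places and $\eps>0$. Then all $P\in M(\QQ)$ outside some proper closed subset satisfy
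\[
h_{K_M}(P)+\sum_{v\in\Sigma}\lambda_{D,v}(P)\le \eps h_A(P)+O(1).
\]
\end{vojta}

Here $h$ and $\lambda$ denote logarithmic global and local heights. A proof has recently been announced in \cite{ACA}, and Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} have applied the inequality to Manin's conjecture for compactifications of semisimple groups. We use it as a black box, and only in Section~\ref{sec:surfaces}. A reader who does not wish to rely on \cite{ACA} should read our results as conditional on it.

\subsection{Cubic surfaces with an $\mathbf{A}_2$ singularity}

Consider a cubic surface over $\QQ$ with a rational $\mathbf{A}_2$ point whose two tangent planes are defined over $\QQ$. In suitable coordinates (see \cite{BW}), it is
\begin{equation}\label{eq:X}
X\colon\ x_0x_1x_3=C(x_0,x_1,x_2),
\end{equation}
where $C$ is an integral cubic form with $C(0,0,1)=1$. We treat the general case, in which the monic cubics
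\[
f(t)=C(0,1,t),\qquad g(t)=C(1,0,t)
\]
are irreducible over $\QQ$. Then $O=(0:0:0:1)$ is the only singular point, and the automorphism group of $X$ is finite. The divisor class group of $X$ over $\QQ$ is generated by a plane section, so there is no line or conic over $\QQ$.

For $P\in X(\QQ)\smallsetminus\{O\}$ with coprime integer coordinates $x_i$, let
\[
H(P)=\max_i|x_i|,\qquad \gamma(P)=\gcd(x_0,x_1,x_2).
\]
Thus $\gamma(P)$ is the largest modulus to which $P$ is congruent to $O$. Let $N(B)$ be the number of such $P$ with $H(P)\le B$, and let $N_\delta(B)$ count those that also satisfy $\gamma(P)\ge B^\delta$. The minimal resolution $\tX$ has Picard rank $3$, so the Manin--Peyre formula reads
\begin{equation}\label{eq:manin}
N(B)\sim c_XB(\log B)^2,
\end{equation}
where $c_X>0$ is Peyre's constant, written out in \eqref{eq:peyre}. Our main result is the following.

\begin{theorem}\label{thm:main}
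Let $X$ be as in \eqref{eq:X}, with $f$ and $g$ irreducible. For $0<\delta\le 1/2$, we have
\[
N_\delta(B)\sim(1-3\delta^2)\,c_XB(\log B)^2\qquad(B\to\infty).
\]
In particular, $N(B)\ge (c_X-o(1))B(\log B)^2$.
\end{theorem}

Hence $N_{\delta(B)}(B)\sim c_XB(\log B)^2$ for some function $\delta(B)\to0$. We do not prove \eqref{eq:manin} itself. What is missing is a sharp upper bound for the points with $\gamma(P)=B^{o(1)}$; for these, our method loses a factor $B^\eps$.

\subsection{Roots of congruences}

On the torsor, one coordinate runs through residue classes in an interval. The interval is longer than the modulus essentially only when $\gamma(P)>B^{1/2}$, which accounts for a quarter of the predicted points. Beyond that range, we need to know how the roots of $f$ and $g$ to varying moduli are spaced.

For a polynomial $f$, write
\[
\rho_f(n;q)=\sum_{\nu\bmod q,\ q\mid f(\nu)}e^{2\pi i n\nu/q},\qquad \rho_f(q)=\rho_f(0;q).
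\]

\begin{theorem}\label{thm:roots}
Let $f\in\ZZ[t]$ be monic and irreducible of degree at least $2$. Let $Q\ge1$, $\eps>0$, and let $d$ be a positive integer. Let $\mathcal Q$ be a set of multiples of $d$ in $[Q,2Q)$.
\begin{enumerate}
\item There are $O_{f,\eps}(Q^{1+\eps}/d)$ pairs of roots $\nu\bmod q$ and $\nu'\bmod q'$ of $f$, with $q,q'\in\mathcal Q$, such that $\nu/q$ and $\nu'/q'$ have distance at most $1/Q$ in $\RR/\ZZ$.
\item For every $M>0$,
\[
\sum_{|n|\le M}\Big|\sum_{q\in\mathcal Q}\rho_f(n;q)\Big|^2\ll_{f,\eps}(Q+M)\,Q^{1+\eps}/d .
\]
\end{enumerate}
\end{theorem}

Part (2) is square-root cancellation on average in the Weyl sums studied by Hooley \cite{Hoo}. For $t^2+1$, such bounds follow from the spacing property found by Fouvry and Iwaniec \cite{FI}. For $t^3-2$, Welsh \cite{Wel} obtained spacing results and a large sieve inequality in two dimensions.

The proof of Theorem~\ref{thm:main} rests on two observations. First, close pairs of roots of $f$ are rational points on an auxiliary surface, so Theorem~\ref{thm:roots} needs only an upper bound for such points. Second, the exponential sums attached to $X$ factor into a sum for $f$ and a sum for $g$, and the two factors of $\gamma(P)$ act on them by dilating the frequency. Cauchy's inequality then saves $\gamma(P)^{1/2}$, which outweighs the loss of $B^\eps$.

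\section{An upper bound for surfaces}\label{sec:surfaces}

In this section, $S$ is a smooth projective geometrically integral surface over $\QQ$ with an ample divisor $A$. We write $H_D=\exp h_D$.

\begin{prop}\label{prop:upper}
For all $c,\eps>0$, there is a proper closed subset $Z\subset S$ such that, for $T\ge1$,
\[
\#\{P\in (S\smallsetminus Z)(\QQ): H_{-K_S}(P)\le T,\ H_A(P)\le T^c\}\ll T^{1+\eps}.
\]
\end{prop}

This is a tool, and we include its proof for lack of a reference. The idea of deriving such bounds from Vojta's inequality near the diagonal of a product is due to McKinnon \cite{McK}. We combine it with the degrees of tangent lattices studied by Peyre \cite{Pey17}.

On the tangent bundle of each smooth projective variety $M$, we fix an adelic metric coming from an integral model and a Riemannian metric. On products we use the direct sum. For $P\in M(\QQ)$, every subquotient $V$ of $T_PM$ then carries a Euclidean lattice, and $\deg V$ denotes minus the logarithm of its covolume. The degree is additive in exact sequences, and $\deg T_PM=h_{-K_M}(P)+O(1)$. An isomorphism $\varphi\colon V\to V'$ satisfies
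\begin{equation}\label{eq:deg}
\deg V'=\deg V-\sum_v\log\|\det\varphi\|_v .
\end{equation}
The differential of a fixed morphism has bounded norm at every place, and norm at most $1$ at almost all places, uniformly in $P$.

We will argue with sequences of points. Fix a sequence $T_j\to\infty$ and a nonprincipal ultrafilter, and let $\sQ$ be the ultrapower of $\QQ$. A point of $M(\sQ)$ is a class of sequences in $M(\QQ)$. Heights, norms and degrees are extended termwise. For a real sequence $t=(t_j)$, let $\st{t}\in[-\infty,\infty]$ be the ultralimit of $t_j/\log T_j$.

We call $P\in M(\sQ)$ \emph{moderate} if $\st{h(P)}<\infty$ for an ample height $h$. Its \emph{locus} is the smallest closed $\QQ$-subvariety containing it. The locus is geometrically integral because $\QQ$ is algebraically closed in $\sQ$. We call $P$ \emph{generic} if its locus is $M$. If a morphism is generically finite onto its image, then ample divisors pull back to big ones, so a generic point with moderate image is moderate. For generic moderate $P$ and $D$ as in Vojta's inequality, we get
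\begin{equation}\label{eq:vojta}
\st{\lambda_{D,\infty}(P)}\le\st{\deg T_PM}.
\end{equation}

\begin{lemma}\label{lem:dlog}
Let $P\in M(\sQ)$ be moderate with locus $Z$, and give $V=T_PZ$ the norms induced by $T_PM$. For $\phi_1,\dots,\phi_s\in\QQ(Z)^\times$, the form $\omega=\bigwedge_i d\phi_i/\phi_i$ on $V$ satisfies $\st{\log\|\omega\|_\infty}\le\st{\deg V}$.
\end{lemma}

\begin{proof}
Choose a resolution $Z'\to Z$ on which the zeros and poles of the $\phi_i$ lie in a simple normal crossings divisor $D$. Then $P$ lifts to a generic moderate point $P'$, and the differential $\varphi\colon T_{P'}Z'\to V$ is an isomorphism. The pullback of $\omega$ has at most simple poles along $D$, so $\log\|\varphi^*\omega\|_\infty\le\lambda_{D,\infty}(P')+O(1)$. The singular values of $\varphi$ are bounded, so $\|\omega\|_\infty\ll\|\varphi^*\omega\|_\infty/\|\det\varphi\|_\infty$. Finally, \eqref{eq:deg} gives
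\[
\deg V\ge\deg T_{P'}Z'-\log\|\det\varphi\|_\infty-O(1).
\]
Therefore $\log\|\omega\|_\infty-\deg V\le\lambda_{D,\infty}(P')-\deg T_{P'}Z'+O(1)$, and we apply \eqref{eq:vojta}.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $Y$ be a geometrically integral curve on $S$ defined over a finitely generated field $k\subset\sQ$. Let $P\in Y(\sQ)$ be transcendental over $k$, and generic and moderate as a point of $S$. Then $\st{\deg T_PY}\le\st{\deg T_PS}$.
\end{lemma}

\begin{proof}
Let $\ell=T_PY$, and suppose that $\st{\deg (T_PS/\ell)}<0$. Then $\st{\deg\ell}>-\infty$, so $(P,\ell)$ is a moderate point of the threefold of tangent lines to $S$. The anticanonical bundle of this threefold is the square of the universal quotient line bundle. By \eqref{eq:vojta} with $D=0$, the point $(P,\ell)$ is not generic. Hence $\ell$ is algebraic over $\QQ(P)$.

Let $K$ be the algebraic closure of $\QQ(P)$ in $k(P)$. Let $\partial$ be a $k$-derivation of $k(P)$ with $\partial u=1$ for some $u\in\QQ(P)$. It spans $\ell$, so it maps $\QQ(P)$, and hence $K$, into $K$. Its field of constants is $k$. By \cite[Ch.~II, \S1]{Kol}, the fields $K$ and $k$ are linearly disjoint over $K\cap k$. Thus $K$ has transcendence degree $1$ over $K\cap k$, and there is a transcendental $w\in K$ with $\partial w=0$.

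Choose a smooth projective model $S'$ of $K$ with morphisms $S'\to S$ and $w\colon S'\to\PP^1$. Let $P'\in S'(\sQ)$ be the generic moderate point given by $K\subset\sQ$. The differential of $S'\to S$ maps $\ker dw$ onto $\ell$. Two applications of \eqref{eq:deg} give
\begin{equation}\label{eq:quot}
\deg(T_PS/\ell)\ge 2h(w)+\sum_v\log\|dw\|_v-O(1),
\end{equation}
where $w$ and $dw$ are evaluated at $P'$, and $h$ is the standard height on $\PP^1$.

Let $\Phi$ be a squarefree integral binary form that vanishes at the critical values of $w$. After blowing up, we may assume that the fibres over $\Phi=0$ have normal crossings support. Let $t$ be a local equation of $\Phi=0$. Near a point of these fibres, $dt/t$ is the sum of a regular form and $\sum m_i\,dz_i/z_i$, where the $z_i$ define the branches and are part of an \'etale coordinate system, and $m_i\ge1$. By compactness, $-\log\|dw\|_v\le\lambda_{\Phi,v}(w)+O(1)$ at each place.

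For almost all primes $p$, the same description holds on a smooth model over an unramified extension of $\ZZ_p$, with $p\nmid m_i$. Evaluate $\Phi$ at coprime coordinates of $w$. If $p\nmid\Phi(w)$, then $\|dw\|_p=1$. If $p\mid\Phi(w)$, then $\|dt/t\|_p=\max_i|z_i|_p^{-1}\ge p$, so $-\log\|dw\|_p\le\lambda_{\Phi,p}(w)-\log p$. Hence the right side of \eqref{eq:quot} is at least
\[
\log\rad\Phi(w)-(\deg\Phi-2)h(w)-O(1),
\]
where $\rad$ is the product of the distinct prime factors. Vojta's inequality implies the $abc$ conjecture \cite{Voj00}. By a theorem of Elkies and Langevin \cite[Theorem~5]{Gra}, the $abc$ conjecture implies that the last expression is at least $-\eps h(w)-O(1)$ for every $\eps>0$. So $\st{\deg(T_PS/\ell)}\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Suppose that the statement fails for $c$ and $\eps=5\eta$. Let $Z_1\subset Z_2\subset\cdots$ be proper closed subsets of $S$ that eventually contain any given one. There are $T_j\to\infty$ and sets of at least $T_j^{1+5\eta}$ rational points outside $Z_j$ that satisfy the two height bounds for $T_j$.

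For such a point $P$, let $\ell_P\subset T_PS$ be a line of maximal degree. Every other line has degree at most $\deg T_PS-\deg\ell_P$. Let $m(P)$ be the element of $[1/2,1]$ closest to $\deg\ell_P/\log T_j$.

The space of real tangent lines to $S$ is covered by finitely many compact sets with the following property: there are $u_1,u_2\in\QQ(S)$ that are regular with independent differentials at the underlying points, and $du_1$ vanishes on none of the lines. We pass to a subsequence and to a fixed positive proportion of the points. Then all $\ell_P$ lie in one of these sets, and $|m(P)-m_0|\le\eta$ for a fixed $m_0\in[1/2,1]$. Put
\[
\sigma_1=m_0+2\eta,\qquad \sigma_2=1-m_0+2\eta .
\]
The range of $(u_1,u_2)$ is covered by $O(T_j^{1+4\eta})$ rectangles with sides $T_j^{-\sigma_1}$ and $T_j^{-\sigma_2}$. One of them contains $\gg T_j^\eta$ of our points. Let $\mathcal C\subset S(\sQ)$ be the ultraproduct of these clusters. It is infinite, and its points are generic and moderate with $\st{\deg T_PS}\le1$.

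Assume first that $\mathcal C$ is Zariski dense in $S_{\sQ}$. By countable saturation, it is not covered by countably many curves. So for every $n$ there is a generic point $(P_1,\dots,P_n)$ of $S^n$ with all $P_i\in\mathcal C$. Apply Lemma~\ref{lem:dlog} to the functions $u_\kappa(P_i)-u_\kappa(P_n)$ with $i<n$ and $\kappa=1,2$. The wedge product of their differentials has norm bounded below, so $(n-1)(1+4\eta)\le n$. This is false for large $n$.

Hence some geometrically integral curve $Y$, defined over a finitely generated field $k\subset\sQ$, contains infinitely many points of $\mathcal C$. An infinite ultraproduct of finite sets is uncountable. So we find $P_1,P_2,\ldots\in\mathcal C\cap Y$ that are independent generic points of $Y$ over $k$. Let $\tau_i=\st{\deg T_{P_i}Y}$. After passing to a subsequence, one of two cases holds for all $i$.
\begin{itemize}
\item The norm of $du_1$ on $T_{P_i}Y$ has nonzero ultralimit. By Lemma~\ref{lem:normal}, we have $\tau_i\le\min\{\st{\deg\ell_{P_i}},1\}\le\sigma_1-\eta$.
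\item This ultralimit is zero. Then the one for $du_2$ is nonzero, and $T_{P_i}Y\ne\ell_{P_i}$. So $\tau_i\le\min\{\st{\deg\ell_{P_i}},1-\st{\deg\ell_{P_i}}\}\le\sigma_2-\eta$.
\end{itemize}
Let $(u,\sigma)$ be $(u_1,\sigma_1)$ in the first case and $(u_2,\sigma_2)$ in the second.

Let $V$ be the tangent space at $(P_1,\dots,P_n)$ to its locus. The locus contains $Y^n$, so $V$ contains $\bigoplus_i T_{P_i}Y$, with codimension $s$ at most the transcendence degree $s_0$ of $k$. For a suitable set $I$ of $s$ indices, the projection $V\to\bigoplus_{i\in I}T_{P_i}S$ is surjective with kernel $\bigoplus_{i\notin I}T_{P_i}Y$. By \eqref{eq:deg},
\[
\st{\deg V}\le\sum_{i\notin I}\tau_i+s\le n(\sigma-\eta)+s_0 .
\]
Apply Lemma~\ref{lem:dlog} to the functions $u(P_i)-u(P_n)$ with $i<n$. The wedge product of their differentials has norm bounded below already on $\bigoplus_{i<n}T_{P_i}Y$. We obtain $(n-1)\sigma\le n(\sigma-\eta)+s_0$, which is again false for large $n$.
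\end{proof}

\section{Roots of congruences}\label{sec:roots}

Let $f$ be as in Theorem~\ref{thm:roots}, of degree $m$, and let $F(y,z)=y^mf(z/y)$. By Hensel's lemma, $\rho_f$ is bounded on prime powers, so $\rho_f(q)\ll q^\eps$.

\begin{lemma}\label{lem:triples}
For $T\ge1/2$, there are $O(T^{1+\eps})$ integer triples $(x,y,z)$ with
\[
T\le x,y<2T,\quad |z|\le4T,\quad (x,y)=1,\quad x\mid F(y,z),\quad y\mid F(x,-z).
\]
\end{lemma}

\begin{proof}
Let $S$ be the blow-up of $\PP^2$ in the two closed points $x=F(y,z)=0$ and $y=F(x,-z)=0$. The heights of $(x:y:z)$ with respect to the exceptional divisors are $\gg\gcd(x,F(y,z))=x$ and $\gg y$, respectively. Hence $H_{-K_S}\ll T^3/(xy)\ll T$, and any ample height is $\ll T^{O(1)}$. By Proposition~\ref{prop:upper}, it remains to count the triples on finitely many irreducible plane curves over $\QQ$.

A curve of degree at least $2$ has $O(T^{1+\eps})$ points of height $O(T)$ \cite[Theorem~3]{HB}. Consider a line $c_1x+c_2y+c_3z=0$ with integer coefficients. If $c_3=0$, then $x$ and $y$ are determined, and there are $O(T)$ triples. Otherwise,
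\[
0\equiv c_3^mF(y,z)\equiv y^mF(c_3,-c_2)\pmod x .
\]
So $x$ divides $F(c_3,-c_2)$, which is nonzero because $f$ has no rational root. Then $T$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Given a pair as in (1), choose integer representatives with $|\nu/q-\nu'/q'|\le1/Q$. Put
\[
d_1=(q,q'),\qquad x=q/d_1,\qquad y=q'/d_1,\qquad z=\nu y-\nu'x .
\]
Then $|z|\le d_1xy/Q\le4Q/d_1$. Moreover, $z\equiv\nu y\bmod x$ and $-z\equiv\nu'x\bmod y$. So $(x,y,z)$ is counted in Lemma~\ref{lem:triples} with $T=Q/d_1$. Given $d_1,x,y$, there are $O(Q^\eps)$ pairs of roots. Summing over the multiples $d_1<2Q$ of $d$ proves (1).

For (2), fix a nonnegative Schwartz function $W$ with $W\ge1$ on $[-1,1]$ whose Fourier transform is supported in $[-1,1]$. For any integer $n_0$, expanding the square and applying Poisson summation shows that
\[
\sum_{n\in\ZZ}W\Big(\frac{n-n_0}Q\Big)\Big|\sum_{q\in\mathcal Q}\rho_f(n;q)\Big|^2
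\]
is at most $O(Q)$ times the number of pairs in (1). We need $O(1+M/Q)$ values of $n_0$ to cover $[-M,M]$.
\end{proof}

\section{Counting in torsor coordinates}\label{sec:count}

From here on, $X$ and $\delta$ are as in Theorem~\ref{thm:main}. Implied constants may depend on $C$, $\delta$ and $\eps$.

The surface $\tX$ is the blow-up of $\PP^2$ in the closed points $x=C=0$ and $y=C=0$, and it maps to $X$ by the anticanonical system
\begin{equation}\label{eq:map}
(x:y:z)\mapsto(x^2y:xy^2:xyz:C(x,y,z)).
\end{equation}
Let $E_1,E_2$ be the exceptional divisors, and let $L_1,L_2$ be the strict transforms of $x=0$ and $y=0$. The latter are contracted to $O$.

As $f$ and $g$ have no rational roots, \eqref{eq:map} identifies $X(\QQ)\smallsetminus\{O\}$ with the set of primitive integer triples $(x,y,z)$ with $x>0$ and $y\ne0$. Let $N^+_\delta(B)$ be the contribution of $y>0$ to $N_\delta(B)$. The contribution of $y<0$ is the same quantity for the form $C(x,-y,z)$.

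For a primitive triple with $x,y>0$, write $C=C(x,y,z)$ and
\[
q=(x,C),\qquad r=(y,C),\qquad x=qa,\qquad y=rb .
\]
In the language of \cite{DP}, the integers $q,r,a,b$ are the coordinates attached to $E_1,E_2,L_1,L_2$ on a torsor of type $\Pic(\tX)\hookrightarrow\Pic(\tX_{\overline\QQ})$. Since $C(0,0,1)=1$, no prime divides all of $x,y,C$. Hence $(xy,C)=qr$ and
\begin{equation}\label{eq:coprime}
(q,rb)=(r,qa)=1 .
\end{equation}
The corresponding point $P$ has coprime coordinates $(abx,aby,abz,C/qr)$. Thus $\gamma(P)=ab$, and $H(P)\le B$ if and only if $(x,y,z)\in(B/ab)\,\Omega$, where
\[
\Omega=\{\xi\in[-1,1]^3:|C(\xi_1,\xi_2,\xi_3)|\le|\xi_1\xi_2|\}.
\]
Let $\Lambda(\xi_1,\xi_2)$ be the measure of the set of $\xi_3$ with $\xi\in\Omega$.

For a tuple $\bt=(q,r,a,b)$ of positive integers, let $\chi_\bt$ be the indicator function of the integers $z$ for which $(qa,rb,z)$ is primitive and gives rise to $\bt$. It vanishes unless \eqref{eq:coprime} holds. In that case, M\"obius inversion gives
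\begin{equation}\label{eq:moebius}
\chi_\bt(z)=\sum_{\substack{k\mid a\\(k,b)=1}}\ \sum_{\substack{l\mid b\\(l,a)=1}}\ \sum_{m\mid(a,b)}\mu(k)\mu(l)\mu(m)\,\mathbf 1_{kq\mid C,\ lr\mid C,\ m\mid z}.
\end{equation}
Indeed, at a prime dividing $a$ and $b$, the only condition is that it does not divide $z$. The moduli $kq,lr,m$ are pairwise coprime, and $(kq,y)=(lr,x)=1$. So the periodic function $\chi_\bt$ has mean value $\theta(\bt)/qr$, where
\begin{equation}\label{eq:theta}
\theta(\bt)=\sum_{k,l,m}\frac{\mu(k)\mu(l)\mu(m)}{klm}\rho_f(kq)\rho_g(lr)
\end{equation}
with the same ranges of summation. We put $\theta(\bt)=0$ if \eqref{eq:coprime} fails. Since $\chi_\bt\le\mathbf 1_{qr\mid C}$, we have $0\le\theta(\bt)\le\rho_f(q)\rho_g(r)$.

The following estimate is the central step.

\begin{prop}\label{prop:bilinear}
Let $B^{-1}\le\Delta\le1$, $Q,R\ge1$ and $A_1,A_2,N>0$, with $QA_1,RA_2\le N\le B$. Let $\mathcal Q\subset[Q,(1+\Delta)Q)$ consist of multiples of $k$, and let $\mathcal R\subset[R,(1+\Delta)R)$ consist of multiples of $l$. Let $\mathcal A_i\subset[1,2A_i]\cap\ZZ$, and let $\mathcal T$ be the set of tuples in $\mathcal Q\times\mathcal R\times\mathcal A_1\times\mathcal A_2$ that satisfy \eqref{eq:coprime}. For every interval $I\subset[-2N,2N]$,
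\begin{multline*}
\sum_{\bt\in\mathcal T}\Big(\#\{z\in I\cap\ZZ: qr\mid C(qa,rb,z)\}-\frac{\rho_f(q)\rho_g(r)}{qr}|I|\Big)\\
\ll B^\eps\Big(\Delta N\sum_{\bt\in\mathcal T}\frac1{qr}+\frac N\Delta\sqrt{\frac{A_1A_2}{kl}}\Big).
\end{multline*}
\end{prop}

\begin{proof}
We may assume $\mathcal T\ne\emptyset$, so that $Q,R,A_1,A_2\ll B$. By \eqref{eq:coprime}, the solutions $z$ form the distinct classes $\nu rb+\nu'qa\bmod qr$, where $\nu$ is a root of $f$ modulo $q$ and $\nu'$ is a root of $g$ modulo $r$. So we count the integers $n$ with
\[
\frac{\nu b}q+\frac{\nu'a}r+n\in\frac1{qr}I .
\]

Put $M=QR/(\Delta N)$. The interval on the right lies between two intervals that do not depend on $\bt$ and have length $|I|/qr+O(1/M)$. The indicator function of an interval $J$ has a majorant and a minorant, each at $L^1$-distance $1/M$ from it, whose Fourier transforms vanish outside $(-M,M)$; these are Selberg's functions \cite{Vaa}. Their transforms are bounded by $|J|+1/M$, which is $O(N/QR)$ here. By Poisson summation in $n$, the sum in the statement is
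\begin{equation}\label{eq:selberg}
\ll B^\eps\Delta N\sum_{\bt\in\mathcal T}\frac1{qr}+\frac N{QR}\sum_{0<|h|<M}\Big|\sum_{\bt\in\mathcal T}\rho_f(hb;q)\rho_g(ha;r)\Big| .
\end{equation}
After removing the condition $(q,r)=1$ by M\"obius inversion, the innermost sum becomes $\sum_d\mu(d)U_d(h)V_d(h)$, where
\[
U_d(h)=\sum_{b\in\mathcal A_2}\ \sum_{\substack{q\in\mathcal Q,\ d\mid q\\(q,b)=1}}\rho_f(hb;q),\qquad
V_d(h)=\sum_{a\in\mathcal A_1}\ \sum_{\substack{r\in\mathcal R,\ d\mid r\\(r,a)=1}}\rho_g(ha;r).
\]

In $U_d(h)$, we detect $(q,b)=1$ by a sum over $d'\mid b$ and apply Cauchy's inequality in $b$ and $d'$. Each nonzero $n=hb$ and each $d''=\operatorname{lcm}(d,d')<2Q$ arises in $O(B^\eps)$ ways. Therefore
\[
\sum_d\sum_{0<|h|<M}|U_d(h)|^2\ll B^\eps A_2\sum_{d''<2Q}\ \sum_{|n|\le2MA_2}\Big|\sum_{q\in\mathcal Q,\ d''\mid q}\rho_f(n;q)\Big|^2 .
\]
We have $MA_2\le Q/\Delta$ and $\sum_{d''<2Q}\operatorname{lcm}(d'',k)^{-1}\ll B^\eps/k$. By Theorem~\ref{thm:roots}(2), the right side is $O(B^\eps A_2Q^2/(\Delta k))$, after renaming $\eps$. The corresponding bound for $V_d(h)$ is $O(B^\eps A_1R^2/(\Delta l))$. Cauchy's inequality in $d$ and $h$ now bounds the second term of \eqref{eq:selberg} as required.
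\end{proof}

\begin{prop}\label{prop:mainterm}
We have
\[
N_\delta^+(B)=B\sum_{\bt:\ ab\ge B^\delta}\frac{\theta(\bt)}{qrab}\,\Lambda\Big(\frac{qa^2b}B,\frac{rab^2}B\Big)+O(B^{1-\delta/40}).
\]
\end{prop}

\begin{proof}
Let $B$ be large and $\Delta=B^{-\delta/12}$. Call $\bt$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
qa^2b\le B,\qquad rab^2\le B,\qquad ab\ge B^\delta .
\end{equation}
Only admissible tuples contribute to either side. We divide each coordinate at the powers of $1+\Delta$, and keep the $O(\Delta^{-4}(\log B)^4)$ boxes that contain an admissible tuple. Let $\mathcal B$ be such a box, with lower corner $(Q,R,A_1,A_2)$, and let $N=B/(A_1A_2)$. Then $QA_1,RA_2\le N$ and $A_1A_2\gg B^\delta$.

We claim that every interval $I\subset[-2N,2N]$ satisfies
\begin{equation}\label{eq:box}
\sum_{\bt\in\mathcal B}\Big(\sum_{z\in I\cap\ZZ}\chi_\bt(z)-\frac{\theta(\bt)}{qr}|I|\Big)\ll B^{1+\eps}\Big(\Delta\sum_{\bt\in\mathcal B}\frac1{qrab}+\frac{B^{-\delta/2}}\Delta\Big).
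\end{equation}
Insert \eqref{eq:moebius} and \eqref{eq:theta}, fix $k,l,m$, and pass to the variables
\[
\bt'=\Big(kq,\ lr,\ \frac a{km},\ \frac b{lm}\Big),\qquad z'=\frac zm .
\]
The coprimality conditions become \eqref{eq:coprime} for $\bt'$, together with $(kq,m)=(lr,m)=1$. The value of $C$ is divided by $m^3$, which does not affect its divisibility by $kq$ and $lr$. So Proposition~\ref{prop:bilinear} applies with the parameters $kQ$, $lR$, $A_1/km$, $A_2/lm$, $N/m$ and the interval $I/m$. In its first error term, each $\bt$ occurs for $O(B^\eps)$ triples $(k,l,m)$. Its second error term is
\[
\frac{B^\eps N\sqrt{A_1A_2}}{\Delta klm^2}\ll\frac{B^{1-\delta/2+\eps}}{\Delta klm^2}.
\]
Summing over $k,l,m\ll B$ proves \eqref{eq:box}.

Suppose that all tuples in $\mathcal B$ are admissible. For $\bt\in\mathcal B$, the height condition on $\xi_3=z/N$ has the form
\[
|\xi_3|\le1+O(\Delta),\qquad|C(\xi_1,\xi_2,\xi_3)|\le\xi_1\xi_2+O(\Delta),
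\]
where $\xi_1=QA_1/N$ and $\xi_2=RA_2/N$. A monic cubic takes values in a given interval of length $\lambda$ on a set of measure $O(\lambda^{1/3})$. Hence the range of $z$ lies between two sets that are independent of $\bt$, are unions of $O(1)$ intervals, and differ in measure by $O(N\Delta^{1/3})$. The range itself has measure $(B/ab)\Lambda(qa^2b/B,rab^2/B)$. By \eqref{eq:box}, the box contributes its share of the main term, with error
\begin{equation}\label{eq:boxerror}
\ll B^{1+\eps}\Big(\Delta^{1/3}\sum_{\bt\in\mathcal B}\frac1{qrab}+\frac{B^{-\delta/2}}\Delta\Big).
\end{equation}

For the other boxes, we use \eqref{eq:box} with $I=[-N,N]$ as an upper bound. Such a box contributes at most \eqref{eq:boxerror} plus $O(B^{1+\eps}\sum_{\bt\in\mathcal B}1/qrab)$ to either side. For its tuples, one of the inequalities \eqref{eq:admissible} is an equality up to a factor $1+O(\Delta)$. The largest variable in that inequality is $\gg B^{\delta/2}\ge\Delta^{-1}$. Given the other variables, it lies in an interval of relative length $O(\Delta)$. So the sum of $1/qrab$ over all these boxes is $O(\Delta(\log B)^3)$.

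The total error is therefore
\[
\ll B^{1+\eps}\big(\Delta^{1/3}+\Delta^{-5}B^{-\delta/2}\big)\ll B^{1-\delta/36+\eps}.\qedhere
\]
\end{proof}

\section{The leading constant}\label{sec:constant}

We first compute Peyre's constant $c_X=\alpha\beta\tau$ \cite{Pey95,BT}. Let $K_f$ and $K_g$ be the cubic fields defined by $f$ and $g$. The geometric Picard group of $\tX$ is a permutation module, so $\beta=1$, and its $L$-function is $L(s)=\zeta(s)\zeta_{K_f}(s)\zeta_{K_g}(s)$. As $\tX$ is rational, it satisfies weak approximation. By \eqref{eq:map}, the local Tamagawa volumes are
\[
\tau_v=\int_{\QQ_v^2}\frac{dy\,dz}{\max\{|y|_v,|y^2|_v,|yz|_v,|C(1,y,z)|_v\}} .
\]
Thus $\tau=\tau_\infty\tau_{\mathrm{fin}}$, where
\[
\tau_{\mathrm{fin}}=\lim_{s\to1}(s-1)^3L(s)\cdot\prod_p\frac{\tau_p}{L_p(1)} .
\]
Substituting $\xi=\xi_1(1,y,z)$ and integrating over $\xi_1$ shows that
\begin{equation}\label{eq:real}
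\tau_\infty=\int_{\xi\in\Omega,\ \xi_1>0}\frac{d\xi}{|\xi_1\xi_2|}.
\end{equation}

Let $\ell$ be the pullback of a line. Then $\ell,L_1,L_2$ is a basis of $\Pic(\tX)$, with $E_i=\ell-L_i$ and $-K_{\tX}=\ell+L_1+L_2$. The classes $\ell$, $3\ell-E_1$, $3\ell-E_2$ and $-K_{\tX}$ are base point free. Intersecting with them shows that an effective class $n\ell-n_1E_1-n_2E_2$ satisfies $n\ge\max\{0,n_1,n_2,n_1+n_2\}$. So the effective cone is generated by $E_1,E_2,L_1,L_2$.

On the anticanonical slice of the dual cone, we use the values $t_1,t_2$ on $L_1,L_2$ as coordinates. The slice is then the quadrilateral
\[
\Pi=\{t_1,t_2\ge0,\ 2t_1+t_2\le1,\ t_1+2t_2\le1\},
\]
and $\alpha$ is its area, $1/6$. Hence
\begin{equation}\label{eq:peyre}
c_X=\tfrac16\,\tau_\infty\tau_{\mathrm{fin}} .
\end{equation}

\begin{lemma}\label{lem:mean}
The sum of $\theta(\bt)$ over $\bt\in\prod_{i=1}^4[1,T_i]$ is $O(T_1T_2T_3T_4)$, and it is asymptotic to $\tau_{\mathrm{fin}}T_1T_2T_3T_4$ as $\min_iT_i\to\infty$.
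\end{lemma}

\begin{proof}
The function $\theta$ is multiplicative, and it is uniformly bounded on tuples of powers of one prime. On the four tuples with one entry $p$ and three entries $1$, it takes the values $\rho_f(p)$, $\rho_g(p)$, $1-\rho_f(p)/p$ and $1-\rho_g(p)/p$. So its Dirichlet series is
\[
D(s_1,\dots,s_4)=\zeta_{K_f}(s_1)\zeta_{K_g}(s_2)\zeta(s_3)\zeta(s_4)\,G(s_1,\dots,s_4),
\]
where $G$ converges absolutely at $\mathbf 1=(1,1,1,1)$. The asymptotic count of ideals of bounded norm and dominated convergence give both assertions, with the constant
\[
\lim_{s\to1}(s-1)^3L(s)\cdot\prod_p\frac{(1-1/p)D_p(\mathbf 1)}{L_p(1)} .
\]

It remains to show that $(1-1/p)D_p(\mathbf 1)=\tau_p$. Let $\bt$ consist of powers of $p$. The pairs $(x,y)\in\ZZ_p^2$ with the same valuations as $(qa,rb)$ have measure $(1-1/p)^2/qrab$. For each of them, the computation of \eqref{eq:theta} shows that the $z\in\ZZ_p$ for which $(x,y,z)$ is primitive and gives rise to $\bt$ have measure $\theta(\bt)/qr$. For these triples, $\max\{|xy|_p,|C|_p\}=1/qr$. Therefore
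\[
\Big(1-\frac1p\Big)^2D_p(\mathbf 1)=\int_{\ZZ_p^3\smallsetminus p\ZZ_p^3}\frac{dx\,dy\,dz}{\max\{|xy|_p,|C(x,y,z)|_p\}}=\Big(1-\frac1p\Big)\tau_p .
\]
The last equality follows by integrating along the fibres $\ZZ_p^\times$ of the projection to $\PP^2(\QQ_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the measure on $\RR^4$ that gives mass $\theta(\bt)/qrab$ to $(\log q,\log r,\log a,\log b)$. By Lemma~\ref{lem:mean}, it is uniformly bounded on unit cubes. If it is recentred at a point all of whose coordinates tend to infinity, it converges vaguely to $\tau_{\mathrm{fin}}$ times Lebesgue measure.

For integers $i,j\ge0$, let
\[
M_{ij}=\sum_{\substack{\bt:\ i\le\log a<i+1\\ \phantom{\bt:\ }j\le\log b<j+1}}\frac{\theta(\bt)}{qrab}\,\Lambda\Big(\frac{qa^2b}B,\frac{rab^2}B\Big).
\]
On the positive quadrant, $\Lambda$ is supported in $(0,1]^2$. There it is continuous and $O((\xi_1\xi_2)^{1/3})$. It follows that $M_{ij}\ll1$, that the terms with small $\xi_1\xi_2$ contribute uniformly little, and that $M_{ij}=0$ unless $(i,j)\in(\log B)\Pi$. Moreover, as the distance of $(i,j)\in(\log B)\Pi$ from the boundary tends to infinity,
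\[
M_{ij}\to\tau_{\mathrm{fin}}\tau_\infty^+,\qquad\text{where}\quad\tau_\infty^+=\int_0^1\!\!\int_0^1\Lambda(\xi_1,\xi_2)\frac{d\xi_1\,d\xi_2}{\xi_1\xi_2}.
\]

The condition $ab\ge B^\delta$ amounts to $i+j\ge\delta\log B$, except for $O(\log B)$ pairs $(i,j)$. For $\delta\le1/2$, the part of $\Pi$ with $t_1+t_2\ge\delta$ has area $1/6-\delta^2/2$. Proposition~\ref{prop:mainterm} now gives
\[
N_\delta^+(B)=\Big(\frac{1-3\delta^2}6\,\tau_{\mathrm{fin}}\tau_\infty^++o(1)\Big)B(\log B)^2 .
\]
Replacing $C$ by $C(x,-y,z)$ leaves $\theta$ unchanged and replaces $\tau_\infty^+$ by the part of \eqref{eq:real} with $\xi_2<0$. Adding the two contributions and using \eqref{eq:peyre}, we obtain the formula for $N_\delta(B)$. The lower bound follows from $N(B)\ge N_\delta(B)$ by letting $\delta\to0$.
\end{proof}

\begin{thebibliography}{Pey17}

\bibitem[ACA]{ACA} L. Alp\"oge, Anonymous, and Claude, \emph{Vojta's conjecture}, preprint; cited after \cite{TTT}.

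\bibitem[BaD]{BaD} S. Baier and U. Derenthal, \emph{Quadratic congruences on average and rational points on cubic surfaces}, Acta Arith. 171 (2015).

\bibitem[BT]{BT} V. V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998).

\bibitem[BBD]{BBD} R. de la Bret\`eche, T. D. Browning, and U. Derenthal, \emph{On Manin's conjecture for a certain singular cubic surface}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[BD]{BD} T. D. Browning and U. Derenthal, \emph{Manin's conjecture for a cubic surface with $D_5$ singularity}, Int. Math. Res. Not. (2009).

\bibitem[BW]{BW} J. W. Bruce and C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. 19 (1979).

\bibitem[DP]{DP} U. Derenthal and M. Pieropan, \emph{Cox rings over nonclosed fields}, J. London Math. Soc. 99 (2019).

\bibitem[FI]{FI} \'E. Fouvry and H. Iwaniec, \emph{Gaussian primes}, Acta Arith. 79 (1997).

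\bibitem[FMT]{FMT} J. Franke, Yu. I. Manin, and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989).

\bibitem[FLS]{FLS} C. Frei, D. Loughran, and E. Sofos, \emph{Rational points of bounded height on general conic bundle surfaces}, Proc. London Math. Soc. 117 (2018).

\bibitem[Gra]{Gra} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. (1998).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).

\bibitem[Hoo]{Hoo} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika 11 (1964).

\bibitem[Kol]{Kol} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[LB12]{LB12} P. Le Boudec, \emph{Manin's conjecture for a cubic surface with $2A_2+A_1$ singularity type}, arXiv:1105.3495.

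\bibitem[LB14]{LB14} P. Le Boudec, \emph{Affine congruences and rational points on a certain cubic surface}, Algebra Number Theory 8 (2014).

\bibitem[McK]{McK} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for $K3$ surfaces}, Bull. London Math. Soc. 43 (2011).

\bibitem[Pey95]{Pey95} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995).

\bibitem[Pey17]{Pey17} E. Peyre, \emph{Libert\'e et accumulation}, Doc. Math. 22 (2017).

\bibitem[Sal]{Sal} P. Salberger, \emph{Tamagawa measures on universal torsors and points of bounded height on Fano varieties}, Ast\'erisque 251 (1998).

\bibitem[TTT]{TTT} R. Takloo-Bighash, S. Tanimoto, and Yu. Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\bibitem[Vaa]{Vaa} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).

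\bibitem[Voj87]{Voj87} P. Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

\bibitem[Voj00]{Voj00} P. Vojta, \emph{On the $ABC$ conjecture and diophantine approximation by rational points}, Amer. J. Math. 122 (2000).

\bibitem[Wel]{Wel} M. C. Welsh, \emph{Spacing and a large sieve type inequality for roots of a cubic congruence}, arXiv:1809.05211.

\bibitem[Zha]{Zhao} X. Zhao, \emph{Counting rational points on Cayley's cubic surface}, arXiv:2611.14226.

\end{thebibliography}

\end{document}
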